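\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cas}{\mathfrak{c}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\rt}{\widetilde{\rho}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Stochastically driven quantum dynamics]{Convergence to Haar measure of stochastically driven quantum dynamics, uniformly in the moment order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast the propagator of an $n$-level quantum system, with a fixed Hamiltonian and white-noise controls, approaches the Haar measure. For a chain of $n$ sites driven at one end with strength $\gamma$, we prove that the moments of every order relax in a time of order $(\gamma+\gamma^{-1})n^3$, with absolute constants. Independence of the moment order had been found for this model by Banchi, Burgarth and Kastoryano in the limit of strong driving. For a lattice of side $\ell$ with noise at every site, the corresponding time is of order $\gamma^{-1}+\gamma\ell^2$, so that weak noise randomizes at a ballistic rate. For arbitrary Hamiltonians and controls, no moment relaxes more slowly than the second by a factor larger than $34n^2$. The proofs use hypocoercive modifications of the norm that are controlled in all representations of the unitary group at once.
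\end{abstract}

\maketitle

\section{Introduction}

Haar-distributed unitary matrices are a basic resource in quantum information and in photonic sampling experiments. A simple way to produce them is to leave the Hamiltonian of a system untouched and to add randomly fluctuating fields. This was proposed by Banchi, Burgarth and Kastoryano~\cite{BBK} and realized in arrays of coupled waveguides by Tang et al.~\cite{Tang}. The running time of such a device is set by the time $T_k$ on which the $k$-th moments of the propagator relax to their Haar values, and the central question is how $T_k$ depends on $k$. The noise acts in only a few directions of the group and reaches the others through the drift. The generator is therefore neither elliptic nor self-adjoint.

Much is known when the interactions themselves are random. Brand\~ao, Harrow and Horodecki~\cite{BHH} bounded the spectral gap of local random circuits polynomially in $k$, and Onorati et al.~\cite{Onorati} transferred such bounds to Hamiltonians with fluctuating couplings. Baer and Haah~\cite{BH} recently obtained gaps for random circuits that are independent of $k$. For linear optical circuits, Shou et al.~\cite{Shou} proved Wasserstein bounds, which control all moments, as Oliveira~\cite{Oliveira} had done for Kac's walk. In all these models the random terms alone generate the group.

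Less is known when the drift is needed. It is shown in~\cite{BBK} that controllable systems converge to the Haar measure. For a chain driven at one end, the same paper passes to the limit of strong driving and finds, by Bethe ansatz, a gap of order $n^{-3}$ that does not depend on $k$. At intermediate driving strength the evidence is numerical. The authors also give systems whose gap does depend on $k$, and they point out that eigenvalues alone do not bound the semigroup. For a lattice with noise at every site, which is the Haken--Strobl model~\cite{HS}, the noise-averaged dynamics is well understood; see for instance~\cite{MEP}. Its higher moments have been studied through the strong-noise limit, the quantum symmetric simple exclusion process~\cite{BBJ,BEHM}. For a related protocol with global controls, exponential convergence is proved in~\cite{SMS}, where the time required by specific systems is left open. To our knowledge, no bound that is uniform in $k$ and polynomial in $n$ was available for the chain or the lattice at a finite noise strength.

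Here we determine the order of $T_k$ in both models, for every $k$, every size and every noise strength. In particular, the independence of $k$ found in~\cite{BBK} holds at all driving strengths, up to an absolute constant and for the norm of the semigroup. We also prove that $\sup_kT_k\leq34n^2T_2$ for every system. This is a quantitative counterpart of the fact that second moments decide controllability~\cite{ZZ}.

Our method is to add to the squared norm a corrector whose time derivative supplies the missing dissipation, as in the $L^2$ approach to hypocoercivity of H\'erau~\cite{Herau} and Dolbeault, Mouhot and Schmeiser~\cite{DMS}. This approach was applied to Lindblad equations in~\cite{FLT}. The task is to find correctors that can be controlled in all representations. For general systems and for the chain we use quadratic elements of the enveloping algebra, which are dominated by the Casimir operator. For the lattice we use the corrector of~\cite{DMS}. It requires a second-order estimate, which we obtain from a Bochner formula by absorbing an unbounded curvature term, as is done for Langevin dynamics in~\cite{CLW,CHSG}. In our case the absorption rests on an inequality between two Casimir operators.

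Section~\ref{sec:setting} gives the setting and the results. The general bounds are proved in Section~\ref{sec:general}, and the two models are treated in Section~\ref{sec:scalings}. These sections rely on Propositions~\ref{prop:site} and~\ref{prop:lattice}, whose proofs occupy Section~\ref{sec:aux}.

\section{Mathematical setting and main results}
\label{sec:setting}

\subsection{The dynamics and its relaxation times}

Let $n\geq2$ and let $H,V_1,\dots,V_m$ be Hermitian $n\times n$ matrices. We consider the Stratonovich equation
\begin{equation}\label{eq:sde}
dU_t=-\rmi\Big(H\,dt+\sum_{j=1}^mV_j\circ dB^j_t\Big)U_t,\qquad U_0=I,
\end{equation}
where the $B^j$ are independent standard Brownian motions. For matrices and operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm. We write $e_x$ for the standard basis vectors and $e_{xy}=e_xe_y^*$. The constants $C$, and those implied by $\lesssim$, are absolute.

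Let $\pi$ be a unitary representation of $\mathrm U(n)$ on a finite-dimensional space $\sH$. Let $A\mapsto E(A)$ be its complexified differential and put $E_{xy}=E(e_{xy})$. Then $E(A)^*=E(A^*)$ and $[E(A),E(A')]=E([A,A'])$. By It\^o's formula,
\[
\mathbf E\,\pi(U_t)=\rme^{tL_\pi},\qquad L_\pi=-\rmi E(H)-\frac12\sum_jE(V_j)^2 .
\]
We call $\pi$ \emph{admissible} if it is irreducible, nontrivial, and trivial on the centre.

The moments of order $k$ are described by $\pi_k(U)=U^{\otimes k}\otimes\overline U^{\otimes k}$. Define
\[
g_k(t)=\Big\|\mathbf E\,\pi_k(U_t)-\int_{\mathrm U(n)}\pi_k(U)\,dU\Big\|,\qquad
T_k=\inf\{t:g_k(t)\leq\rme^{-1}\},\qquad T_\infty=\sup_kT_k .
\]
Thus $T_k$ is a relaxation time in the sense used for non-reversible processes in~\cite{EL}. The number $g_k(t)$ is the largest value of $\|\rme^{tL_\pi}\|$ over the admissible components of $\pi_k$, so it is nonincreasing and submultiplicative in $t$. Since $\pi_k$ is contained in $\pi_{k+1}$,
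\begin{equation}\label{eq:basic}
T_1\leq T_2\leq\dots\leq T_\infty,\qquad g_k(t)\leq\rme^{-\lfloor t/T_k\rfloor},\qquad\int_0^\infty g_k(t)\,dt\leq2T_k .
\end{equation}
In particular, the spectral gap of every moment generator is at least $1/T_\infty$. By the Peter--Weyl theorem, $T_\infty$ is the relaxation time of the diffusion~\eqref{eq:sde} in $L^2(\mathrm{PU}(n))$.

\subsection{Statement of the results}

\subsubsection*{Arbitrary systems.}
The first result needs no assumption on $H$ or on the controls.

\begin{Theorem}\label{thm:general}
For the dynamics~\eqref{eq:sde}:
\begin{itemize}
\item[(i)] $T_\infty\leq34\,n^2\,T_2$;
\item[(ii)] if $m=1$ and $V_1$ has rank one, then $T_\infty\lesssim n^2\,T_1$.
\end{itemize}
\end{Theorem}

\begin{Remark}
In (i), $T_2$ cannot be replaced by $T_1$. If $n\geq3$, $H=0$ and the $\rmi V_j$ span $\mathfrak{so}(n)$, then $T_1<\infty=T_2$. We do not claim that the factor $n^2$ is optimal.
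\end{Remark}

\subsubsection*{The chain driven at one end.}
For the model of~\cite{BBK}, the factor $n^2$ can be removed.

\begin{Theorem}\label{thm:chain}
Let $H=\sum_{x=1}^{n-1}(e_{x,x+1}+e_{x+1,x})$, $m=1$ and $V_1=\sqrt\gamma\,e_{11}$. Then, for all $n\geq2$ and $\gamma>0$,
\[
(\gamma+\gamma^{-1})\,n^3\lesssim T_1\leq T_\infty\lesssim(\gamma+\gamma^{-1})\,n^3 .
\]
\end{Theorem}

\subsubsection*{Noise at every site.}
The last result concerns the discrete Schr\"odinger equation with a space-time white-noise potential.

\begin{Theorem}\label{thm:lattice}
Let $H$ be the adjacency matrix of the box $\{1,\dots,\ell\}^d$ with $\ell\geq2$, or of the torus $(\mathbf Z/\ell\mathbf Z)^d$ with $\ell\geq5$. Let there be one control $V_x=\sqrt\gamma\,e_{xx}$ for each of the $n=\ell^d$ sites. Then, for all $d\geq1$ and $\gamma>0$,
\[
\gamma^{-1}+\gamma\ell^2\lesssim T_1\leq T_\infty\lesssim\gamma^{-1}+d\,\gamma\ell^2 .
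\]
\end{Theorem}

Theorems~\ref{thm:chain} and~\ref{thm:lattice} determine $T_k$ up to constant factors, for fixed $d$. They do not assert that the spectral gaps for different $k$ are exactly equal.

\begin{Remark}
For fixed $d$ and $\gamma=1/\ell$, all moments relax in a time of order $\ell$. A brickwork circuit of independent Haar beam splitters needs depth of order at least $\ell^2$, since its first moment is a random walk~\cite{Shou}. By second quantization, Theorem~\ref{thm:lattice} also applies to any number of replicas of dephased free fermions or bosons, at any fixed particle number.
\end{Remark}

\begin{Remark}
The diamond distance between the $k$-th moment channel of $U_t$ and that of the Haar measure is at most $n^kg_k(t)$. By~\eqref{eq:basic}, $U_t$ is therefore an $\varepsilon$-approximate unitary $k$-design as soon as $t\geq T_\infty(1+k\log n+\log\varepsilon^{-1})$, with no restriction on $k$.
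\end{Remark}

\section{Proof of the general bounds}
\label{sec:general}

\subsection{Idea of the proofs}

Fix an admissible $\pi$, a unit vector $\psi_0\in\sH$ and a time $T>0$. Put
\[
\psi_t=\rme^{tL_\pi}\psi_0,\qquad\omega(W)=\int_0^T\langle\psi_t,W\psi_t\rangle\,dt,\qquad\tau=\omega(1).
\]
Since $\|\psi_t\|$ is nonincreasing, $T\|\psi_T\|^2\leq\tau$. Hence
\begin{equation}\label{eq:tau}
T_\infty\leq\rme^2\sup_{\pi,\psi_0,T}\tau ,
\end{equation}
and all our upper bounds will be bounds on $\tau$.

The decay of the norm only controls $\omega(E(V_j)^2)$. To reach $\omega(1)$, we follow the evolution of a corrector $\langle\psi_t,W\psi_t\rangle$. If $W$ is quadratic in the generators $E_{xy}$, then finding it is a problem about second moments, whatever $\pi$ may be. Both its norm and the dissipation it produces scale like the Casimir eigenvalue of $\pi$, which therefore cancels. This gives Theorem~\ref{thm:general}(i). For a control of rank one, we build $W$ from two copies of the first moment instead. This creates an error term, but the error has zero expectation in vectors annihilated by the noise, and so it can be absorbed.

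\subsection{Two elementary tools}

In the irreducible representation with highest weight $\lambda$, the Casimir operator $\sum_{x,y}E_{xy}E_{yx}$ is the scalar
\begin{equation}\label{eq:cas}
\cas(\lambda)=\sum_i\lambda_i^2+\sum_{i<j}|\lambda_i-\lambda_j| .
\end{equation}
We write $\cas$ for its value in $\pi$. Admissibility gives $\lambda_1\geq1$ and $\lambda_n\leq-1$, so $\cas\geq2n$, with equality for the adjoint representation. We have $\cas=\sum_aE(A_a)^*E(A_a)$ for every orthonormal basis $(A_a)$ of the $n\times n$ matrices. In particular,
\begin{equation}\label{eq:EA}
\|E(A)\|\leq\sqrt\cas\,\|A\|_2 .
\end{equation}

For an operator $W$ on $\sH$ and an $n\times n$ matrix $A$, set
\[
\G W=\rmi[E(H),W]-\frac12\sum_j[E(V_j),[E(V_j),W]],\qquad
\G_1A=\rmi[H,A]-\frac12\sum_j[V_j,[V_j,A]] .
\]
The map $\rme^{t\G_1}A=\mathbf E[U_t^*AU_t]$ preserves positivity and trace, and it contracts the operator norm. On traceless matrices with the norm $\|\cdot\|_2$, its norm is $g_1(t)$.

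\begin{Lemma}\label{lem:balance}
We have $\sum_j\omega(E(V_j)^2)\leq1$, and $|\omega(\G W)|\leq2\|W\|$ for every $W$.
\end{Lemma}

\begin{proof}
Let $q_j=E(V_j)$. Then $L_\pi^*W+WL_\pi=\G W-\sum_jq_jWq_j$, so that
\[
\omega(\G W)=\langle\psi_T,W\psi_T\rangle-\langle\psi_0,W\psi_0\rangle+\sum_j\omega(q_jWq_j).
\]
Taking $W=1$ gives $\sum_j\omega(q_j^2)=1-\|\psi_T\|^2$. For general $W$, the three terms on the right are then bounded by $\|W\|$ times $\|\psi_T\|^2$, $1$ and $1-\|\psi_T\|^2$, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
We may assume that $T_2<\infty$. Since $E(I)=0$, we may also assume that the $V_j$ are traceless. Put $\sigma=\sum_j\|V_j\|_2^2$. In the adjoint representation, \eqref{eq:EA} gives $g_1(t)\geq\rme^{-n\sigma t}$. Thus $T_2\geq T_1\geq1/(n\sigma)$.

Define a linear map $Q$ on $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ by $Q(A\otimes A')=E(A)E(A')$. Let $(A_a)$ be a Hermitian orthonormal basis of $\mathfrak{sl}_n$. If $Z=\sum z_{ab}A_a\otimes A_b$, then
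\[
|\langle\varphi,Q(Z)\psi\rangle|=\Big|\sum_{a,b}z_{ab}\langle E(A_a)\varphi,E(A_b)\psi\rangle\Big|\leq\cas\,\|Z\|_2\|\varphi\|\|\psi\| .
\]
The group acts on $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ by conjugation, as a subrepresentation of $\pi_2$. Call its generator $L_2$. The map $Q$ is equivariant, so $\G Q(Z)=Q(L_2^*Z)$.

The invariant tensors are the multiples of $Z_0=\sum_aA_a\otimes A_a$, and $Q(Z_0)=\cas$. The component of $\sum_jV_j\otimes V_j$ orthogonal to $Z_0$ is
\[
Z_1=\sum_jV_j\otimes V_j-\frac{\sigma}{n^2-1}Z_0,\qquad\|Z_1\|_2\leq\sigma .
\]
Let $Z=\int_0^\infty\rme^{tL_2^*}Z_1\,dt$. Then $\|Z\|_2\leq2\sigma T_2$ by~\eqref{eq:basic}, and
\[
\G Q(Z)=-Q(Z_1)=\frac{\sigma\cas}{n^2-1}-\sum_jE(V_j)^2 .
\]
Lemma~\ref{lem:balance} yields $\sigma\cas\tau/(n^2-1)\leq1+4\sigma\cas T_2$. Since $1/(\sigma\cas)\leq T_2/2$, we get $\tau\leq\frac92n^2T_2$, and~\eqref{eq:tau} concludes the proof.
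\end{proof}

For part (ii) we need more notation. Up to an irrelevant sign, $V_1=\sqrt\gamma P$, where $P=vv^*$ and $|v|=1$. If $v$ is not cyclic for $H$, then the projection onto its cyclic subspace commutes with $H$ and $P$, and $T_1=\infty$. We therefore assume that $v$ is cyclic. With $K=\rmi H-\gamma P/2$,
\[
\G_1A=KA+AK^*+\gamma PAP .
\]
The semigroup $\rme^{tK}$ decays exponentially. Indeed, an eigenvector of $K$ with purely imaginary eigenvalue would be an eigenvector of $H$ orthogonal to $v$.

Likewise, $\rme^{t\G_1}$ decays exponentially on traceless matrices. To see this, suppose that $\G_1A=\rmi\theta A$ with $\theta$ real. Then $[P,A]=0$ and $[H,A]=\theta A$. Hence $Av=av$ for a scalar $a$, and $\theta a=\langle v,[H,A]v\rangle=0$. It follows that $(A-a)H^jv=(H-\theta)^j(A-a)v=0$ for all $j$, so $A=aI$.

Define the positivity-preserving map
\[
\Lambda(Y)=\int_0^\infty\rme^{tK}Y\rme^{tK^*}dt,\qquad\text{and set}\qquad t_0=\|\Lambda(I)\| .
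\]
Since $K+K^*=-\gamma P$, both $\Lambda$ and its adjoint $\Lambda^*$ map $P$ to $I/\gamma$. Consequently,
\begin{equation}\label{eq:Lambda}
\gamma\langle v,\Lambda(Y)v\rangle=\tr Y,\qquad\G_1\Lambda(Y)=(\tr Y)P-Y .
\end{equation}
The first moment started from $P$ enters through
\[
\rho_t=\rme^{t\G_1}P,\quad\rt_t=\rho_t-\frac In,\quad r(t)=\langle v,\rt_tv\rangle,\quad f_t=(I-P)\rho_tv,\quad R=\int_0^\infty r(t)^2\,dt .
\]
We have $[P,\rho_t]=vf_t^*-f_tv^*$, so $\frac d{dt}\|\rho_t\|_2^2=-2\gamma|f_t|^2$ and
\begin{equation}\label{eq:f}
\gamma\int_0^\infty|f_t|^2\,dt\leq\frac12 .
\end{equation}
Let $P_t=\rme^{tK}P\rme^{tK^*}$ and $I_t=\rme^{tK}\rme^{tK^*}=\gamma\int_t^\infty P_s\,ds$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\rt_t=P_t-\frac{I_t}n+\gamma\int_0^tr(t-s)P_s\,ds .
\end{equation}
Finally, let $Z=\int_0^\infty\rt_t\,dt$. By~\eqref{eq:Lambda}, $\G_1(\Lambda(I)+nZ)=0$. Thus
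\begin{equation}\label{eq:Z}
-nZ\text{ is the traceless part of }\Lambda(I),\qquad\text{and}\qquad\|Z\|\leq t_0/n .
\end{equation}
The next proposition bounds all moments in terms of these quantities. It is proved in Section~\ref{sec:site}.

\begin{Proposition}\label{prop:site}
Suppose that $v$ is cyclic for $H$, and let $\Theta=\gamma^{-1}+R+t_0/n^2$. Then
\begin{itemize}
\item[(i)] $\int_0^\infty\|\rt_t\|_2^2\,dt\leq n\Theta$;
\item[(ii)] $T_\infty\lesssim n^2\Theta+n^3/\gamma$.
\end{itemize}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
On the traceless matrices, a space of dimension $n^2-1$, the trace of $\G_1$ is $-\gamma(n-1)$. Taking determinants gives $g_1(t)\geq\rme^{-\gamma t/(n+1)}$, so $n/\gamma\leq T_1$. By~\eqref{eq:basic}, both $R$ and $\|Z\|$ are at most $2T_1$. By~\eqref{eq:Lambda}, the scalar $\Lambda(I)+nZ$ equals $n/\gamma+n\langle v,Zv\rangle$, so $t_0\leq5nT_1$. Hence $\Theta\lesssim T_1$, and Proposition~\ref{prop:site}(ii) gives the claim.
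\end{proof}

\section{Scalings for the chain and the lattice}
\label{sec:scalings}

\subsection{Lower bounds}

\begin{Lemma}\label{lem:lower}
Let $A\neq0$ be traceless, and suppose that $\G_1A=\sum_j[V_j,F_j]$. Then
\[
T_1\geq\frac{\|A\|_2^2}{3\sum_j\|F_j\|_2^2}.
\]
\end{Lemma}

\begin{proof}
Let $A_t=\rme^{t\G_1^*}A$. Then $\frac d{dt}\langle A,A_t\rangle=\sum_j\langle F_j,[V_j,A_t]\rangle$, and $\int_0^\infty\sum_j\|[V_j,A_t]\|_2^2\,dt\leq\|A\|_2^2$. If $T_1<\infty$, integration up to $T_1$ and the Cauchy--Schwarz inequality give $(1-\rme^{-1})^2\|A\|_2^2\leq T_1\sum_j\|F_j\|_2^2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:chain} and~\ref{thm:lattice}]
For the chain, $v=e_1$ and we take $A=uu^*-I/n$ with $|u|=1$, so that $\|A\|_2^2\geq1/2$. First let $u$ be the top eigenvector of $H$. Then $u_1^2=\frac2{n+1}\sin^2\frac\pi{n+1}\lesssim n^{-3}$. Lemma~\ref{lem:lower} with $F_1=-\frac12\sqrt\gamma[P,A]$ gives $T_1\gtrsim n^3/\gamma$.

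Next let $u$ be the top eigenvector of the chain on $\{2,\dots,n\}$, extended by zero. Then $[P,A]=0$ and $[H,A]=u_2(vu^*-uv^*)$, with $u_2^2\lesssim n^{-3}$. The choice $F_1=\rmi\gamma^{-1/2}[P,[H,A]]$ gives $T_1\gtrsim\gamma n^3$.

For the lattice, the symmetric part of $-\G_1$ is $\gamma$ times the projection onto off-diagonal matrices. Hence $T_1\geq1/\gamma$. Let $A$ be the diagonal matrix given by a first nonconstant eigenfunction of the graph Laplacian, so that $\|[H,A]\|_2^2\lesssim\ell^{-2}\|A\|_2^2$. The choice $F_x=\frac\rmi2\gamma^{-1/2}[e_{xx},[H,A]]$ gives $T_1\gtrsim\gamma\ell^2$.
\end{proof}

\subsection{The chain}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:chain}]
The vector $v=e_1$ is cyclic. Put $\kappa=\gamma+\gamma^{-1}$. By Proposition~\ref{prop:site}(ii), it suffices to prove that $t_0\lesssim\kappa n^3$ and $R\lesssim\kappa n$.

\emph{Step 1: a multiplier identity.} We use a discrete multiplier of the kind familiar from boundary observability~\cite{IZ}. Let
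\[
J=\rmi\sum_{x=1}^{n-1}w_x(e_{x,x+1}-e_{x+1,x}),\qquad w_x=\frac{n+\frac12-x}{2(n+1)},\qquad D=\frac{4I-H^2}{2(n+1)} .
\]
Put $s_x=e_{x,x+2}+e_{x+2,x}$ for $1\leq x\leq n-2$, and $s_0=s_{n-1}=0$. Then
\begin{gather*}
[H,e_{x,x+1}-e_{x+1,x}]=2(e_{x+1,x+1}-e_{xx})+s_{x-1}-s_x,\\
4I-H^2=2I+e_{11}+e_{nn}-\sum_xs_x .
\end{gather*}
Summation by parts gives $\rmi[H,J]=P-D$. Moreover $[P,[P,J]]=-w_1\G_1P$. Therefore $G=J-\frac12\gamma w_1P$ satisfies
\begin{equation}\label{eq:virial}
\G_1G=P-D,\qquad\G_1^*\overline G=P-D,\qquad\|G\|\leq1+\gamma ,
\end{equation}
the second identity being the complex conjugate of the first.

In particular $\tr D=1$. By~\eqref{eq:Lambda}, $\Lambda(D)-G$ lies in the kernel of $\G_1$, and it equals the scalar $\gamma^{-1}-\langle v,Gv\rangle$. So $\|\Lambda(D)\|\leq3\kappa$. The eigenvalues of $D$ are $\frac2{n+1}\sin^2\frac{j\pi}{n+1}$ for $1\leq j\leq n$, whence $n^{-3}I\leq D\leq2I/n$. It follows that
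\[
t_0\leq3\kappa n^3 .
\]
Integrating $\rho_t=\rme^{t\G_1}(D+\G_1G)$, we also obtain
\begin{equation}\label{eq:occupation}
\Big\|\int_0^s\rho_t\,dt\Big\|\leq\frac{2s}n+2(1+\gamma).
\end{equation}

\emph{Step 2: reduction to the increments of $r$.} The function $h(s)=\gamma\tr P_s/n$ is a probability density on $(0,\infty)$, and $\int_a^\infty h=\tr I_a/n$. All but at most $n/8$ eigenvalues of $D$ are at least $1/(Cn)$. The function $\tr(\rme^{tK}D\rme^{tK^*})$ is nonincreasing and has integral at most $3\kappa n$. Hence $\tr I_a\leq n/8+C\kappa n^2/a$. We can thus fix $a_0=C\kappa n$ such that $\int_{a_0}^\infty h\leq1/4$.

Extend $r$ by zero to negative times. The trace of~\eqref{eq:duhamel} gives $(h*r)(t)=\tr I_t/n^2-\tr P_t/n$ for $t\geq0$. Since $0\leq\tr I_t\leq n$ and $0\leq\tr P_t\leq1$,
\[
\|h*r\|_{L^2(\mathbf R)}^2\leq\frac{t_0}{n^2}+\frac1{n\gamma}\lesssim\kappa n .
\]
By Minkowski's inequality,
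\[
\sqrt R\leq\|h*r\|_{L^2(\mathbf R)}+\sup_{0\leq a\leq a_0}\|r-r(\cdot-a)\|_{L^2(\mathbf R)}+\tfrac12\sqrt R .
\]
We have $r(t)^2\leq\langle v,\rho_tv\rangle+1/n$, so $\int_0^{a_0}r^2\lesssim\kappa$ by~\eqref{eq:occupation}. From now on $L^2$ means $L^2(0,\infty)$. We have shown that
\begin{equation}\label{eq:R}
\sqrt R\leq C\sqrt{\kappa n}+2\delta,\qquad\delta=\sup_{0\leq a\leq a_0}\|r(\cdot+a)-r\|_{L^2}.
\end{equation}

\emph{Step 3: averages of $r$.} For a function $y$, write $y_s(t)=\frac1s\int_0^sy(t+u)\,du$. Then $r_s(t)=\langle v,A_tv\rangle-1/n$, where $A_t=\rme^{t\G_1}A_0$ and $A_0=\frac1s\int_0^s\rho_u\,du$. Since $A_0$ is a density matrix, $\|A_0\|_2^2\leq\|A_0\|$. Furthermore,
\[
|r_s'(t)|^2\leq4|(A_t)_{21}|^2\leq2\|[P,A_t]\|_2^2=-\frac2\gamma\frac d{dt}\|A_t\|_2^2 .
\]
Together with~\eqref{eq:occupation}, this gives
\[
s\|r_s'\|_{L^2}\leq\eta(s):=2\Big(\frac{s^2/n+(1+\gamma)s}\gamma\Big)^{1/2}.
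\]
Since $r_{2s}-r_s=\frac12(r_s(\cdot+s)-r_s)$, we get $\|r_{2s}-r_s\|_{L^2}\leq\eta(s)/2$. We sum this over the scales $2^{-j}s$, using $\eta(s/2)\leq\eta(s)/\sqrt2$, and obtain
\begin{equation}\label{eq:smooth}
\|r-r_s\|_{L^2}\leq2\eta(s).
\end{equation}

\emph{Step 4: conclusion.} If $\gamma\geq1$, take $s=a_0$. Then $\delta\leq5\eta(a_0)\lesssim\sqrt{\gamma n}$, and~\eqref{eq:R} gives $R\lesssim\kappa n$.

If $\gamma<1$, take $s=32n$, so that $\eta(s)\lesssim\sqrt{n/\gamma}$. Let $y(t)=\tr(D\rt_t)$. By~\eqref{eq:virial}, $r=y+\frac d{dt}\tr(\overline G\rt_t)$. Since $\|G\|_2\leq2\sqrt n$, Proposition~\ref{prop:site}(i) gives
\[
\|r_s-y_s\|_{L^2}\leq\frac2s\cdot2\sqrt n\cdot\sqrt{n\Theta}=\frac{\sqrt\Theta}8 .
\]
As $D$ commutes with $H$, we have $|y'(t)|\leq\gamma\|D\||f_t|$. So $\|y'\|_{L^2}^2\leq2\gamma/n^2$ by~\eqref{eq:f}. Using~\eqref{eq:smooth},
\[
\delta\leq2\|r-y_s\|_{L^2}+a_0\|y'\|_{L^2}\leq C\sqrt{\kappa n}+\tfrac14\sqrt\Theta .
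\]
By Step~1, $\sqrt\Theta\leq\sqrt R+C\sqrt{\kappa n}$. Since $R$ is finite, \eqref{eq:R} again gives $R\lesssim\kappa n$.
\end{proof}

\subsection{The lattice}

In the setting of Theorem~\ref{thm:lattice},
\[
L_\pi=-\rmi X-\gamma S,\qquad X=E(H),\qquad S=\frac12\sum_xE_{xx}^2 .
\]
Let $\Pi$ be the orthogonal projection onto the zero weight space $\sH_0=\ker S$. The weights of an admissible representation are integer vectors with zero sum, so $S\geq1-\Pi$. For $x\neq y$, the operator $E_{xy}$ maps $\sH_0$ to the space of weight $e_x-e_y$. On $\sH_0$ we set $N_{xy}=E_{xy}E_{yx}=E_{yx}E_{xy}$ and $N=\sum_eN_e$, the sum being over unoriented edges. Then
\begin{equation}\label{eq:structure}
\Pi X\Pi=0,\qquad SX\Pi=X\Pi,\qquad\Pi X^2\Pi=2N\Pi .
\end{equation}
Up to a constant factor, $-N$ generates the strong-noise limit of the dynamics. We need a Poincar\'e inequality and a second-order estimate for it. They are proved in Sections~\ref{sec:poincare} and~\ref{sec:bochner}.

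\begin{Proposition}\label{prop:lattice}
For every admissible $\pi$ and every $\varphi\in\sH_0$,
\begin{itemize}
\item[(i)] $\langle\varphi,N\varphi\rangle\geq\alpha\|\varphi\|^2$, where $\alpha=1/(16d\ell^2)$;
\item[(ii)] $\|X^2\varphi\|\leq7\|N\varphi\|$.
\end{itemize}
\end{Proposition}

The absence of a lower-order term in (ii) is what gives the sharp bound for small $\gamma$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lattice}]
Write $\psi=\psi_t$, $\psi^\perp=(1-\Pi)\psi$ and $\varphi=N^{-1}\Pi\psi$. Consider the corrector $\Phi(t)=\re\langle\rmi X\varphi,\psi\rangle$. By~\eqref{eq:structure} and Proposition~\ref{prop:lattice}(i), $\|X\varphi\|\leq\sqrt{2/\alpha}\,\|\Pi\psi\|$. So $|\Phi|\leq\sqrt{2/\alpha}$. Since $\frac d{dt}\Pi\psi=-\rmi\Pi X\psi^\perp$,
\[
\Phi'=\|N^{-1/2}\Pi X\psi^\perp\|^2-2\|\Pi\psi\|^2-\re\langle X^2\varphi,\psi^\perp\rangle-\gamma\re\langle\rmi X\varphi,\psi^\perp\rangle .
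\]
The first term is at most $2\|\psi^\perp\|^2$, by~\eqref{eq:structure}. By Proposition~\ref{prop:lattice}(ii), the last two terms are together at most $(7+\gamma\sqrt{2/\alpha})\|\Pi\psi\|\|\psi^\perp\|$. Young's inequality yields
\[
\Phi'\leq-\|\psi\|^2+C(1+\gamma^2/\alpha)\|\psi^\perp\|^2 .
\]
By Lemma~\ref{lem:balance}, $2\gamma\,\omega(1-\Pi)\leq2\gamma\,\omega(S)\leq1$. Integrating over $[0,T]$ gives
\[
\tau\lesssim\alpha^{-1/2}+\gamma^{-1}+\gamma/\alpha\lesssim\gamma^{-1}+\gamma/\alpha ,
\]
and we conclude by~\eqref{eq:tau}.
\end{proof}

\section{Auxiliary estimates and the proofs of Propositions~\ref{prop:site} and~\ref{prop:lattice}}
\label{sec:aux}

\subsection{Proof of Proposition~\ref{prop:site}}
\label{sec:site}

Put $Y=\gamma\int_0^\infty f_tf_t^*\,dt$. By~\eqref{eq:f}, $\tr Y\leq1/2$.

\begin{proof}[Proof of part (i)]
Let $M=\Lambda^*(I)$. In an eigenbasis of $H$ in which $v$ is real, we have $K^*=\overline K$. So $M$ is the complex conjugate of $\Lambda(I)$ in this basis, and~\eqref{eq:Lambda} gives
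\[
\|M\|=t_0,\qquad\gamma\langle v,Mv\rangle=n,\qquad\G_1^*M=nP-I .
\]
By the product rule,
\[
\frac d{dt}\rt_t^{\,2}=\G_1(\rt_t^{\,2})+\gamma[P,\rt_t]^2=\G_1(\rt_t^{\,2})-\gamma|f_t|^2P-\gamma f_tf_t^* .
\]
Since $\langle v,\rt_t^{\,2}v\rangle=r(t)^2+|f_t|^2$, it follows that
\[
\frac d{dt}\tr(M\rt_t^{\,2})=-\|\rt_t\|_2^2+n\,r(t)^2-\gamma\langle f_t,Mf_t\rangle .
\]
Moreover $\tr(M\rt_0^{\,2})\leq n/\gamma+t_0/n$ and $\tr(MY)=\tr\Lambda(Y)$. Integration gives
\begin{equation}\label{eq:energy}
\int_0^\infty\|\rt_t\|_2^2\,dt+\tr\Lambda(Y)\leq n\Theta ,
\end{equation}
which contains (i).
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $q=E(P)$, so that $\omega(q^2)\leq1/\gamma$ by Lemma~\ref{lem:balance}. Define a symmetric bilinear map from pairs of matrices to operators on $\sH$ by
\[
\sB(ab^*,a'b'^*)=\tfrac12\big(E(ab'^*)E(a'b^*)+E(a'b^*)E(ab'^*)\big),\qquad a,b,a',b'\in\mathbf C^n .
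\]
Then $\sB(P,P)=q^2$ and $\sB(I,I)=\cas$. Since $E(ab^*)^*=E(ba^*)$, the operator $\sB(A,A')$ is nonnegative when $A,A'\geq0$. Hence, for $A\geq0$ and $A'$ Hermitian,
\begin{equation}\label{eq:Bpos}
\pm\sB(A,A')\leq\|A'\|\,\sB(A,I),\qquad\|\sB(A',I)\|\leq\cas\|A'\| .
\end{equation}
The map $\sB$ is equivariant under conjugation, so
\begin{equation}\label{eq:leibniz}
\G\sB(A,A')=\sB(\G_1A,A')+\sB(A,\G_1A')-\gamma\sB([P,A],[P,A']).
\end{equation}

\emph{Step 1: the corrector.} With $Z$ as in~\eqref{eq:Z}, let
\[
W=\int_0^\infty\Big(\sB(\rho_t,\rho_t)-\frac\cas{n^2}\Big)dt=\int_0^\infty\sB(\rt_t,\rt_t)\,dt+\frac2n\sB(Z,I).
\]
By~\eqref{eq:leibniz},
\begin{equation}\label{eq:GW}
\G W=\frac\cas{n^2}-q^2-\gamma\int_0^\infty\mathscr R_t\,dt,
\end{equation}
where
\[
\mathscr R_t=\sB([P,\rho_t],[P,\rho_t])=E(vf_t^*)^2+E(f_tv^*)^2-2qE(f_tf_t^*).
\]
We claim that $\|W\|\leq3\cas\Theta$. By~\eqref{eq:duhamel}, $\rt_t=P_t+A_t$ with $A_t=\gamma\int_0^\infty a(t,s)P_s\,ds$. Here $a(t,s)=r(t-s)$ for $s\leq t$, and $a(t,s)=-1/n$ for $s>t$. Write
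\[
\sB(\rt_t,\rt_t)=\sB(P_t,2\rt_t-P_t)+\sB(A_t,A_t).
\]
Since $\|2\rt_t-P_t\|\leq3$ and $\int_0^\infty P_t\,dt=I/\gamma$, the integral of the first term has norm at most $3\cas/\gamma$, by~\eqref{eq:Bpos}. For the second term we use $\sB(P_s,P_{s'})\geq0$ and $2|a(t,s)a(t,s')|\leq a(t,s)^2+a(t,s')^2$. They give
\[
\pm\sB(A_t,A_t)\leq\gamma\int_0^\infty a(t,s)^2\,\sB(P_s,I)\,ds .
\]
Now $\int_0^\infty a(t,s)^2dt=R+s/n^2$ and $\gamma\int_0^\infty sP_s\,ds=\Lambda(I)$. The integral of the second term therefore has norm at most $\cas(R+t_0/n^2)$. Finally, $\frac2n\|\sB(Z,I)\|\leq2\cas t_0/n^2$ by~\eqref{eq:Z}. This proves the claim.

\emph{Step 2: the error term.} Fix $t$ and drop it from the notation. Let $\psi\in\sH$, and put $F=E(vf^*)$ and $\beta^2=\langle\psi,\sB(ff^*,I)\psi\rangle$. By~\eqref{eq:Bpos},
\[
\|F\psi\|^2+\|F^*\psi\|^2=2\langle\psi,\sB(ff^*,P)\psi\rangle\leq2\beta^2,\qquad\|E(ff^*)\psi\|\leq|f|\beta .
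\]
Write $\psi=\psi'+\psi''$ with $\psi'\in\ker q$ and $\psi''\perp\ker q$. The spectrum of $q$ consists of integers, so $\|\psi''\|\leq\|q\psi\|$. Since $f\perp v$, we have $[q,F]=F$. This implies $\langle\psi',F^2\psi'\rangle=0$. It also implies that $FF^*$ commutes with $q$, so $\|F^*\psi'\|\leq\|F^*\psi\|$. Using~\eqref{eq:EA},
\[
|\langle\psi,F^2\psi\rangle|=|\langle F^*\psi'',F\psi\rangle+\langle F^*\psi',F\psi''\rangle|\leq2\sqrt\cas\,|f|\,\beta\,\|q\psi\| .
\]
As $\cas\geq4$, we obtain $|\langle\psi,\mathscr R\psi\rangle|\leq5\sqrt\cas\,|f|\,\beta\,\|q\psi\|$. We apply this with $\psi=\psi_s$ and integrate in $s$ and $t$. The Cauchy--Schwarz inequality and~\eqref{eq:f} give
\begin{equation}\label{eq:error}
\gamma\int_0^\infty|\omega(\mathscr R_t)|\,dt\leq4\Big(\frac\cas\gamma\,\omega(\sB(Y,I))\Big)^{1/2}.
\end{equation}

\emph{Step 3: a second corrector.} Let $Z'=\Lambda(Y)-\frac{\tr Y}n\Lambda(I)$. By~\eqref{eq:Lambda} and~\eqref{eq:leibniz},
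\[
\G\sB(Z',I)=\frac{\cas\tr Y}n-\sB(Y,I).
\]
By~\eqref{eq:energy}, $\|Z'\|\leq n\Theta+t_0/(2n)\leq\frac32n\Theta$. Lemma~\ref{lem:balance} and~\eqref{eq:Bpos} thus give
\[
\omega(\sB(Y,I))\leq\cas\Big(\frac\tau n+3n\Theta\Big).
\]
We now apply $\omega$ to~\eqref{eq:GW}, use Lemma~\ref{lem:balance} and~\eqref{eq:error}, and divide by $\cas$:
\[
\frac\tau{n^2}\leq7\Theta+4\Big(\frac n\gamma\Big)^{1/2}\Big(\frac\tau{n^2}+3\Theta\Big)^{1/2}\leq7\Theta+\frac{8n}\gamma+\frac12\Big(\frac\tau{n^2}+3\Theta\Big).
\]
Hence $\tau\leq17n^2\Theta+16n^3/\gamma$, and~\eqref{eq:tau} proves (ii).
\end{proof}

\subsection{The Poincar\'e inequality}
\label{sec:poincare}

We compare $N$ with Kac's walk by the path method~\cite{DSC}. We use the following theorem of Maslen~\cite{Maslen} and Carlen, Carvalho and Loss~\cite[Theorem~6.1]{CCL}: the walk on $\mathrm{SO}(n)$ that applies a uniform rotation in a uniformly chosen coordinate plane has spectral gap $\frac{n+2}{2n(n-1)}$ in $L^2(\mathrm{SO}(n))$.

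\begin{proof}[Proof of Proposition~\ref{prop:lattice}(i)]
Let $\mathrm U(2)_{xy}$ be the subgroup acting on the coordinates $x,y$. Let $\delta_{xy}$ be the distance from $\varphi$ to the vectors fixed by $\mathrm U(2)_{xy}$, and let $\delta$ be its distance to the vectors fixed by $\mathrm{SO}(n)$. The quoted gap bound holds in every unitary representation of $\mathrm{SO}(n)$, and $\mathrm U(2)_{xy}$ contains the rotations of the $(x,y)$-plane. Therefore
\[
\sum_{\{x,y\}}\delta_{xy}^2\geq\frac{n+2}4\,\delta^2 ,
\]
where the sum is over all unordered pairs of distinct sites. By the Cartan decomposition, every $U\in\mathrm U(n)$ has the form $O_1DO_2$ with $O_1,O_2\in\mathrm{SO}(n)$ and $D$ diagonal unitary. Since $\pi(D)\varphi=\varphi$, we get $\|\pi(U)\varphi-\varphi\|\leq4\delta$. Squaring and averaging over $U$ gives $2\|\varphi\|^2\leq16\delta^2$. Thus $\sum_{\{x,y\}}\delta_{xy}^2\geq n\|\varphi\|^2/32$.

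On $\sH_0$, the operator $N_e$ is the Casimir operator of $\mathrm{SU}(2)_e$, with eigenvalues $j(j+1)$ for integers $j\geq0$. Hence $2\delta_e^2\leq\langle\varphi,N_e\varphi\rangle$. The transposition along $e$ lies in $\mathrm U(2)_e$, so it moves $\varphi$ by at most $2\delta_e$. Given a path from $x$ to $y$, the product of the transpositions along all its edges but the last conjugates the subgroup of the last edge to $\mathrm U(2)_{xy}$. Therefore $\delta_{xy}\leq2\sum_e\delta_e$, the sum being over the path.

Join each ordered pair $(x,y)$ by the path in the box that corrects the coordinates one after the other. These paths have length at most $d\ell$, and each edge lies on at most $n\ell/2$ of them. By the Cauchy--Schwarz inequality,
\[
\sum_{\{x,y\}}\delta_{xy}^2\leq\frac12\cdot4d\ell\cdot\frac{n\ell}2\sum_e\delta_e^2\leq\frac{dn\ell^2}2\langle\varphi,N\varphi\rangle .
\]
Comparing the two bounds proves the claim.
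\end{proof}

\subsection{The Bochner formula and the second-order estimate}
\label{sec:bochner}

Fix $\varphi\in\sH_0$. For $x,y\neq z$, put
\[
\nu_{xy}=\|E_{xy}\varphi\|^2=\nu_{yx},\qquad w^z_{xy}=\|E_{zx}E_{zy}\varphi\|^2+\|E_{xz}E_{yz}\varphi\|^2 .
\]
For distinct $x,y,z$, put
\[
a^z_{xy}=E_{xz}E_{zy}\varphi,\qquad b^z_{xy}=E_{zy}E_{xz}\varphi,\qquad m^z_{xy}=\tfrac12(a^z_{xy}+b^z_{xy}).
\]
Note that $a^z_{xy}-b^z_{xy}=E_{xy}\varphi$.

\begin{Lemma}\label{lem:identities}
For distinct $x,y,z$,
\begin{align}
\|N_{zx}\varphi\|^2&=\|E_{zx}^2\varphi\|^2+2\nu_{zx}=\tfrac12w^z_{xx}+2\nu_{zx},\label{eq:i1}\\
\|a^z_{xy}\|^2+\|b^z_{xy}\|^2&=w^z_{xy}+\nu_{zx}+\nu_{zy},\label{eq:i2}\\
\re\langle N_{zx}\varphi,N_{zy}\varphi\rangle&=\tfrac12(w^z_{xy}+\nu_{zx}+\nu_{zy}-\nu_{xy})\label{eq:i3}\\
&=2\|m^z_{xy}\|^2-\tfrac12(w^z_{xy}+\nu_{zx}+\nu_{zy}).\label{eq:i4}
\end{align}
\end{Lemma}

\begin{proof}
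Every vector $\xi$ satisfies $\|E_{xz}\xi\|^2=\|E_{zx}\xi\|^2+\langle\xi,(E_{zz}-E_{xx})\xi\rangle$. Taking $\xi=E_{zx}\varphi$ gives the first equality in~\eqref{eq:i1}. The second follows because $N_{zx}=N_{xz}$. Taking $\xi=E_{zy}\varphi$ gives $\|a^z_{xy}\|^2=\|E_{zx}E_{zy}\varphi\|^2+\nu_{zy}$. In the same way, $\|b^z_{xy}\|^2=\|E_{yz}E_{xz}\varphi\|^2+\nu_{zx}$. This proves~\eqref{eq:i2}.

Since $E_{zx}$ and $E_{zy}$ commute,
\[
\langle N_{zy}\varphi,N_{zx}\varphi\rangle=\langle\varphi,E_{yz}E_{zx}E_{zy}E_{xz}\varphi\rangle=\langle a^z_{xy},b^z_{xy}\rangle .
\]
Polarization and~\eqref{eq:i2} give~\eqref{eq:i3} and~\eqref{eq:i4}.
\end{proof}

The negative term $-\nu_{xy}$ in~\eqref{eq:i3} plays the role of curvature. It is not of lower order, because $E_{xy}$ is a commutator of two edge generators. The next lemma absorbs it. As in the arguments of Knabe~\cite{Knabe} and Caputo~\cite{Caputo}, we square the generator and treat each cluster of overlapping terms separately. Define
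\[
\sW=\sum_z\ \sum_{x,y\sim z,\ x\neq y}w^z_{xy},\qquad\Delta=\sum_{e\cap e'=\emptyset}\langle N_e\varphi,N_{e'}\varphi\rangle ,
\]
both sums being over ordered pairs. For disjoint edges, $\langle N_e\varphi,N_{e'}\varphi\rangle=\|E_eE_{e'}\varphi\|^2$ for any choice of orientations.

\begin{Lemma}\label{lem:star}
We have $\frac14\sW+\Delta\leq\|N\varphi\|^2$.
\end{Lemma}

\begin{proof}
Fix a site $z$ with $p$ neighbours, and let $N_z=\sum_{x\sim z}N_{zx}$. Let $\mathcal C$ be the Casimir operator of the subgroup $\mathrm U(p)$ acting on the neighbours. Let $\mathcal C'$ be that of the subgroup $\mathrm U(p+1)$ acting on the neighbours and $z$. On $\sH_0$ we have $\mathcal C'-\mathcal C=2N_z$. We claim that
\begin{equation}\label{eq:twocas}
\mathcal C\leq2N_z^2+2(p-1)N_z\qquad\text{on }\sH_0 .
\end{equation}
Decompose $\sH$ into joint isotypic components, labelled by highest weights $\lambda$ of $\mathrm U(p+1)$ and $\mu$ of $\mathrm U(p)$. The corresponding projections preserve $\sH_0$. If a component meets $\sH_0$ nontrivially, then $\sum_i\lambda_i=\sum_i\mu_i=0$. In that case $(\mu,0)$ is a weight of the representation with highest weight $\lambda$, so it lies in the convex hull of the permutations of $\lambda$. The function~\eqref{eq:cas} is convex and symmetric. With $s=\frac12\sum_i|\mu_i|$, we therefore have
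\[
\cas(\lambda)\geq\cas(\mu,0)=\cas(\mu)+2s .
\]
So the value of $N_z$ on this part of $\sH_0$ is at least $s$. On the other hand, the positive and negative parts of $\mu$ each sum to $s$, which gives $\cas(\mu)\leq2s^2+2(p-1)s$. This proves~\eqref{eq:twocas}.

We sum~\eqref{eq:i1} and~\eqref{eq:i3} over the neighbours of $z$:
\[
\|N_z\varphi\|^2=\frac12\sum_{x,y\sim z}w^z_{xy}+(p+1)\langle\varphi,N_z\varphi\rangle-\frac12\langle\varphi,\mathcal C\varphi\rangle .
\]
Inserting~\eqref{eq:twocas} and using~\eqref{eq:i1} again, we find
\[
\|N_z\varphi\|^2\geq\frac14\sum_{x,y\sim z}w^z_{xy}+\langle\varphi,N_z\varphi\rangle
=\frac14\sum_{x,y\sim z,\ x\neq y}w^z_{xy}+\frac12\sum_{x\sim z}\|N_{zx}\varphi\|^2 .
\]
It remains to sum over $z$, since $\|N\varphi\|^2=\sum_z\|N_z\varphi\|^2-\sum_e\|N_e\varphi\|^2+\Delta$.
\end{proof}

For sites $x,y$ at distance two, let $m_{xy}=\sum_zm^z_{xy}$, the sum being over their common neighbours. There is one common neighbour if $x$ and $y$ lie on a coordinate line. There are two if $x$ and $y$ are opposite corners of a unit square. The flatness of the lattice enters through the following lemma.

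\begin{Lemma}\label{lem:flat}
We have $\sum_e\|E_e^2\varphi\|^2+\frac12\sum_{(x,y)}\|m_{xy}\|^2\leq3\|N\varphi\|^2$, where the second sum is over ordered pairs at distance two.
\end{Lemma}

\begin{proof}
We expand $\|N\varphi\|^2=\sum_{e,e'}\re\langle N_e\varphi,N_{e'}\varphi\rangle$. The disjoint pairs contribute $\Delta$.

Consider next the equal pairs and the adjacent collinear pairs, for which we use~\eqref{eq:i1} and~\eqref{eq:i4}. Each edge belongs to at most four ordered adjacent collinear pairs. The negative terms $-\nu_e/2$ from~\eqref{eq:i4} are therefore compensated by the term $2\nu_e$ from~\eqref{eq:i1}. These pairs contribute at least
\begin{equation}\label{eq:straight}
\sum_e\|E_e^2\varphi\|^2+2\sum_{(x,y)\text{ collinear}}\|m_{xy}\|^2-\frac12\sW .
\end{equation}

Each remaining pair forms a corner of a unique square $\square$. Let $x,z,y,z'$ be its consecutive vertices. Let $\sW_\square$ be the sum of the eight terms of $\sW$ at its corners, and $\Delta_\square$ the sum of the four terms of $\Delta$ given by its opposite sides. Put
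\[
\Gamma=\nu_{xz}+\nu_{zy}+\nu_{yz'}+\nu_{z'x}-\nu_{xy}-\nu_{zz'} .
\]
By~\eqref{eq:i3}, the corners of $\square$ contribute $\frac12\sW_\square+2\Gamma$.

We compare this with $\|m_{xy}\|^2$. The parallelogram law gives
\begin{equation}\label{eq:par}
\|m_{xy}\|^2=\tfrac12\|a^z_{xy}+a^{z'}_{xy}\|^2+\tfrac12\|b^z_{xy}+b^{z'}_{xy}\|^2-\nu_{xy}.
\end{equation}
For the cross terms, the relation $[E_{zx},E_{xz'}]=E_{zz'}$ yields
\begin{align*}
\langle a^z_{xy},a^{z'}_{xy}\rangle&=\langle E_{z'x}E_{zy}\varphi,E_{zx}E_{z'y}\varphi\rangle+\langle\varphi,E_{yz}E_{zz'}E_{z'y}\varphi\rangle,\\
\langle b^{z'}_{yx},b^z_{yx}\rangle&=\langle E_{xz}E_{yz'}\varphi,E_{xz'}E_{yz}\varphi\rangle-\langle\varphi,E_{z'y}E_{zz'}E_{yz}\varphi\rangle .
\end{align*}
The first term on each right-hand side involves the two pairs of opposite sides, so its modulus is at most $\Delta_\square/4$. The cubic terms combine into quadratic ones, because
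\[
E_{yz}E_{zz'}E_{z'y}-E_{z'y}E_{zz'}E_{yz}=E_{yz'}E_{z'y}-E_{zz'}E_{z'z}+E_{zy}E_{yz}.
\]
Hence
\[
\re\langle a^z_{xy},a^{z'}_{xy}\rangle+\re\langle b^z_{yx},b^{z'}_{yx}\rangle\leq\nu_{yz}+\nu_{yz'}-\nu_{zz'}+\tfrac12\Delta_\square .
\]
The same bound holds with $x$ and $y$ exchanged. With~\eqref{eq:par} and~\eqref{eq:i2}, we get
\[
\|m_{xy}\|^2+\|m_{yx}\|^2\leq w^z_{xy}+w^{z'}_{xy}+2\Gamma+\Delta_\square .
\]
Adding the corresponding bound for the other diagonal gives
\[
\tfrac12\big(\|m_{xy}\|^2+\|m_{yx}\|^2+\|m_{zz'}\|^2+\|m_{z'z}\|^2\big)-\Delta_\square\leq\tfrac14\sW_\square+2\Gamma .
\]
The right-hand side is at most the contribution of the corners of $\square$.

Finally we sum over all squares, use $\sum_\square\Delta_\square\leq\Delta$, and add~\eqref{eq:straight}. This gives
\[
\sum_e\|E_e^2\varphi\|^2+\frac12\sum_{(x,y)}\|m_{xy}\|^2\leq\|N\varphi\|^2+\frac12\sW ,
\]
and Lemma~\ref{lem:star} completes the proof.
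\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}(ii)]
The vector $X^2\varphi$ is the sum of $E_eE_{e'}\varphi$ over ordered pairs of oriented edges. We group the terms by weight, since different weight spaces are orthogonal.

The component of weight zero is $2N\varphi$. The component of weight $2(e_x-e_y)$, for $x\sim y$, is $E_{xy}^2\varphi$. The component of weight $e_x-e_y$, for $x,y$ at distance two, is $2m_{xy}$. For distinct neighbours $x,y$ of $z$, the components of weights $\pm(2e_z-e_x-e_y)$ are $2E_{zx}E_{zy}\varphi$ and $2E_{xz}E_{yz}\varphi$. Every other weight comes from at most four ordered pairs of disjoint oriented edges, and the sum of $\|E_eE_{e'}\varphi\|^2$ over all such pairs is $4\Delta$. Therefore
\[
\|X^2\varphi\|^2\leq4\|N\varphi\|^2+2\sum_e\|E_e^2\varphi\|^2+4\sum_{(x,y)}\|m_{xy}\|^2+2\sW+16\Delta .
\]
By Lemmas~\ref{lem:star} and~\ref{lem:flat}, the right-hand side is at most $(4+24+16)\|N\varphi\|^2\leq49\|N\varphi\|^2$.
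\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} T.~Baer and J.~Haah, \emph{Random unitary circuits with constant spectral gap}, arXiv:2607.20919 (2026).

\bibitem{BBK} L.~Banchi, D.~Burgarth and M.~J.~Kastoryano, \emph{Driven quantum dynamics: will it blend?}, Phys. Rev. X \textbf{7} (2017), 041015.

\bibitem{BBJ} M.~Bauer, D.~Bernard and T.~Jin, \emph{Stochastic dissipative quantum spin chains (I): quantum fluctuating discrete hydrodynamics}, SciPost Phys. \textbf{3} (2017), 033.

\bibitem{BEHM} D.~Bernard, F.~H.~L.~Essler, L.~Hruza and M.~Medenjak, \emph{Dynamics of fluctuations in quantum simple exclusion processes}, SciPost Phys. \textbf{12} (2022), 042.

\bibitem{BHH} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow and M.~Horodecki, \emph{Local random quantum circuits are approximate polynomial-designs}, Comm. Math. Phys. \textbf{346} (2016), 397--434.

\bibitem{CHSG} E.~Camrud, D.~P.~Herzog, G.~Stoltz and M.~Gordina, \emph{Weighted $L^2$-contractivity of Langevin dynamics with singular potentials}, Nonlinearity \textbf{35} (2022), 998--1035.

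\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics}, Arch. Ration. Mech. Anal. \textbf{247} (2023), 90.

\bibitem{Caputo} P.~Caputo, \emph{On the spectral gap of the Kac walk and other binary collision processes}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{4} (2008), 205--222.

\bibitem{CCL} E.~A.~Carlen, M.~C.~Carvalho and M.~Loss, \emph{Determination of the spectral gap for Kac's master equation and related stochastic evolution}, Acta Math. \textbf{191} (2003), 1--54.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. \textbf{21} (1993), 2131--2156.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3807--3828.

\bibitem{EL} A.~Eberle and F.~L\"orler, \emph{Non-reversible lifts of reversible diffusion processes and relaxation times}, arXiv:2402.05041 (2024).

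\bibitem{FLT} D.~Fang, J.~Lu and Y.~Tong, \emph{Mixing time of open quantum systems via hypocoercivity}, Phys. Rev. Lett. \textbf{134} (2025), 140405.

\bibitem{HS} H.~Haken and G.~Strobl, \emph{An exactly solvable model for coherent and incoherent exciton motion}, Z. Physik \textbf{262} (1973), 135--148.

\bibitem{Herau} F.~H\'erau, \emph{Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation}, Asymptot. Anal. \textbf{46} (2006), 349--359.

\bibitem{IZ} J.~A.~Infante and E.~Zuazua, \emph{Boundary observability for the space semi-discretizations of the 1-D wave equation}, M2AN Math. Model. Numer. Anal. \textbf{33} (1999), 407--438.

\bibitem{Knabe} S.~Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets}, J. Stat. Phys. \textbf{52} (1988), 627--638.

\bibitem{Maslen} D.~K.~Maslen, \emph{The eigenvalues of Kac's master equation}, Math. Z. \textbf{243} (2003), 291--331.

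\bibitem{MEP} M.~V.~Medvedyeva, F.~H.~L.~Essler and T.~Prosen, \emph{Exact Bethe ansatz spectrum of a tight-binding chain with dephasing noise}, Phys. Rev. Lett. \textbf{117} (2016), 137202.

\bibitem{Oliveira} R.~I.~Oliveira, \emph{On the convergence to equilibrium of Kac's random walk on matrices}, Ann. Appl. Probab. \textbf{19} (2009), 1200--1231.

\bibitem{Onorati} E.~Onorati, O.~Buerschaper, M.~Kliesch, W.~Brown, A.~H.~Werner and J.~Eisert, \emph{Mixing properties of stochastic quantum Hamiltonians}, Comm. Math. Phys. \textbf{355} (2017), 905--947.

\bibitem{SMS} O.~Scholin, A.~S.~Matsoukas-Roubeas and S.~Subramanian, \emph{Generating random unitaries by products of conjugated Hamiltonian evolutions}, arXiv:2609.38738 (2026).

\bibitem{Shou} L.~Shou, J.~T.~Iosue, Y.-X.~Wang, V.~Galitski and A.~V.~Gorshkov, \emph{Depth dependence of entanglement and circuit complexity in random linear optical networks}, arXiv:2604.14277 (2026).

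\bibitem{Tang} H.~Tang, L.~Banchi, T.-Y.~Wang et al., \emph{Generating Haar-uniform randomness using stochastic quantum walks on a photonic chip}, Phys. Rev. Lett. \textbf{128} (2022), 050503.

\bibitem{ZZ} R.~Zeier and Z.~Zimbor\'as, \emph{On squares of representations of compact Lie algebras}, J. Math. Phys. \textbf{56} (2015), 081702.

\end{thebibliography}

\end{document}
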